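\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ld}{\ell\delta}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title[Accessory Extensions and Generic Equations]{On Accessory Extensions and Generic Equations for the Classical Groups in Differential Galois Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a classical group of Lie rank $l$ or the group $\Gtwo$. M.~Seiss constructed a general extension field for $G$ with $l$ parameters. He proved that it is generic for those Picard-Vessiot extensions of an algebraically closed field which have normalisable unipotent part. We show that it is generic for all Picard-Vessiot extensions with group $G$, over any base field, once accessory equations of at most about half the order have been solved. These leave the Galois group unchanged. For $\Gtwo$ a single Riccati equation suffices, and no choice of a two-parameter equation can avoid it. More precisely, the least number of parameters of a generic equation for $\Gtwo$ over algebraically closed fields is exactly three, and Liouvillian extensions of the base field do not lower it.
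\end{abstract}

\maketitle

\section{Introduction}

In classical Galois theory the general quintic with group $A_5$ cannot be transformed over its field of coefficients into an equation with one parameter. F.~Klein \cite{Klein} showed that this becomes possible after adjoining a square root. This accessory irrationality does not change the Galois group, and it makes the icosahedral equation a model for all quintics. The theory thus has two halves: a reduction which uses an accessory extension, and a proof that no one-parameter equation can do without one.

In differential Galois theory general equations go back to L.~Goldman \cite{Gold}. L.~Juan \cite{Juan} constructed an extension with generic properties and $\dim G$ parameters for a connected group $G$, and L.~Juan and A.~Ledet \cite{JL} treated all extensions with group $\mathrm{SO}_n$ using $(n-1)(n+2)/2$ parameters. M.~C.~Tsui \cite{Tsui} gave lower bounds for the number of parameters for several groups. For the classical groups and $\Gtwo$, M.~Seiss \cite{Seiss1,Seiss2} found a matrix $A_G(\boldsymbol t)$ with only $l=\mathrm{rank}(G)$ parameters and built a general extension field for it in the manner of E.~Noether. By \cite[Theorem 6.9]{Seiss2} this field is generic for the full $G$-primitive extensions of an algebraically closed field which have normalisable unipotent part. The last condition is equivalent to the defining matrix being gauge equivalent to some $A_G(\boldsymbol f)$, so it remains to understand which extensions are covered.

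Such a gauge equivalence amounts to an oper structure. Its existence was proved by E.~Frenkel and X.~Zhu \cite{FZ} over formal Laurent series, and by D.~Arinkin \cite{Ar} for irreducible connections over the function field of a curve; see also \cite{BKS}. These proofs rely on the geometry of the base field. The work closest to ours is that of D.~Robertz and M.~Seiss \cite{RS}. They bring the general element of the Lie algebra to normal form over a base extension of positive differential transcendence degree which preserves the Galois group. For specializations they obtain a sufficient condition, and they leave open whether the general extension field is generic when such base extensions are allowed.

In the present work we prove analogues of both halves of Klein's theory. Let $L/F$ be \emph{any} Picard-Vessiot extension with group $G\subset\mathrm{GL}_n$. We show in Theorem~\ref{main1} that it becomes a specialization of the general extension field after algebraic extensions and the solution of finitely many linear differential equations of order at most $\lceil n/2\rceil$. The Galois group is still $G$ afterwards. This removes the hypotheses on $L/F$ from \cite[Theorem 6.9]{Seiss2}, and for extensions with group $G$ it answers the question of \cite{RS} by a base extension of finite transcendence degree. As a consequence, every equation with group $G$ can be solved by a chain of equations with at most $l$ parameters each. For $\Gtwo$ the only transcendental step is one Riccati equation.

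One would like to have more, namely some equation with $l$ parameters, not necessarily $A_G(\boldsymbol t)$, which is generic over algebraically closed fields without any accessory equation. We show in Theorem~\ref{main2} that this is impossible in general. For $G=\Gtwo$ we give an explicit generic equation with three parameters, and we prove that no family of equations with two parameters, of any order and any shape, is generic. This stays true if Liouvillian extensions of the base field are admitted. So our results are optimal for $\Gtwo$. For the symplectic and orthogonal groups we do not determine the least possible order of the accessory equations.

The paper is organized as follows. Section~\ref{sec:groups} fixes the notation and quotes what we need from \cite{Seiss2}. Accessory extensions are introduced in Section~\ref{sec:acc}. In Section~\ref{sec:classical} we carry out the reduction to normal form for the groups of type $A$, $B$, $C$ and $D$, and in Section~\ref{sec:G2} for $\Gtwo$. Section~\ref{sec:lower} contains the lower bound for the number of parameters. The results are collected in Section~\ref{sec:generic}.

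\section{The classical groups and the normal form}\label{sec:groups}

Let $C$ be an algebraically closed field of characteristic zero. Base fields of Picard-Vessiot extensions always have constants $C$, and $\overline F$ denotes an algebraic closure of $F$. Throughout, $G\subset \mathrm{GL}_n$ is one of the groups
\[
\mathrm{SL}_{l+1}\ (l\geq1),\quad \mathrm{Sp}_{2l}\ (l\geq 2),\quad \mathrm{SO}_{2l+1}\ (l\geq2),\quad \mathrm{SO}_{2l}\ (l\geq 3),\quad \Gtwo
\]
in its natural representation, where $n=7$ for $\Gtwo$. The Lie algebra $\g$ is simple. We fix simple roots $\bar\alpha_1,\dots,\bar\alpha_l$ and a Chevalley basis $\{H_i,X_\alpha\}$. We write $u_\alpha(x)=\exp(xX_\alpha)$, and $B^-$ for the Borel subgroup of the negative roots, with Lie algebra $\mathfrak b^-$. We put
\[
\mathfrak o=\mathfrak b^-\oplus\bigoplus_{i=1}^l\g_{\bar\alpha_i}.
\]
The gauge transform of $A\in\g(F)$ by $g\in G(F)$ is $\mathrm{Ad}(g)(A)+\ld(g)$, where $\ld(g)=g'g^{-1}$. The normal form of \cite{Seiss1} is
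\[
A_G(\boldsymbol t)=\sum_{i=1}^lX_{\bar\alpha_i}+\sum_{i=1}^l t_iX_{\gamma_i}
\]
for certain negative roots $\gamma_1,\dots,\gamma_l$. The general extension field $\mathcal E$ of \cite[Theorem 5.13]{Seiss2} is a Picard-Vessiot extension of $C\langle\boldsymbol h\rangle$ for $A_G(\boldsymbol h)$ with group $G(C)$. Here $\boldsymbol h=(h_1,\dots,h_l)$ are differentially algebraically independent over $C$. We denote its fundamental matrix by $\mathcal Y$, and by $\mathcal R\subset\mathcal E$ the differential ring of \cite[Theorem 6.9(b)]{Seiss2}, which contains $\boldsymbol h$ and the entries of $\mathcal Y$.

An extension $L/F$ is \emph{full $G$-primitive} if its group is $G(C)$ and $L=F(Y)$ with $Y\in G(L)$ and $\ld(Y)\in\g(F)$. We use two results of Seiss.

\begin{theorem}[{\cite[Lemma 6.1, Theorems 6.7 and 6.9]{Seiss2}}]\label{seiss}
Let $F$ be algebraically closed.
\begin{enumerate}[label=(\alph*)]
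\item If $A\in\mathfrak o(F)$ has a nonzero component in each $\g_{\bar\alpha_i}$, then $A$ is gauge equivalent to $A_G(\boldsymbol f)$ for some $\boldsymbol f\in F^l$.
\item Let $L=F(Y)$ be full $G$-primitive, with $\ld(Y)$ gauge equivalent to some $A_G(\boldsymbol f)$. Then there is a differential homomorphism $\sigma:\mathcal R\to L$ with $\sigma(\boldsymbol h)\in F^l$ and $L=F(\sigma(\mathcal Y))$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{basic}
Let $F$ be algebraically closed and let $L/F$ be a Picard-Vessiot extension with group $G(C)$. Then $L=F(Y)$ is full $G$-primitive, and $A=\ld(Y)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The differential module $(F^n,\partial-A)$ is simple.
\item No gauge transform of $A$ lies in the Lie algebra of a proper connected closed subgroup of $G$ defined over $C$.
\item If a gauge transform of $A$ lies in $\mathfrak o(F)$, then $A$ is gauge equivalent to some $A_G(\boldsymbol f)$.
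\end{enumerate}
\end{lemma}

\begin{proof}
The Picard-Vessiot ring is the coordinate ring of a $G$-torsor over $F$ by \cite[Theorem 1.28]{PS}. This torsor is trivial, which gives $Y$. Statement (a) holds because the natural representation is irreducible, and (b) is \cite[Proposition 1.31]{PS}. An element of $\mathfrak o(F)$ with zero component in some $\g_{\bar\alpha_i}$ lies in a proper parabolic subalgebra. So (c) follows from (b) and Theorem~\ref{seiss}(a).
\end{proof}

\section{Accessory extensions}\label{sec:acc}

Towers of the following kind are familiar from the problem of solving an equation by equations of lower order; see \cite{Singer}.

\begin{definition}
Let $F=F_0\subset F_1\subset\dots\subset F_r=F^*$ be differential fields with constants $C$. We call $F^*/F$ an \emph{accessory extension of order at most $m$} if each step is algebraic or is a Picard-Vessiot extension for a matrix of size at most $m$. We call it \emph{Liouvillian} if each step is algebraic or adjoins an integral or an exponential of an integral.
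\end{definition}

If $L/F$ is a Picard-Vessiot extension for $A$, we write $LF^*$ for the Picard-Vessiot extension of $F^*$ for $A$. It is the compositum of $F^*$ and a copy of $L$. We put
\[
m_G=\begin{cases}0&\text{for }G=\mathrm{SL}_n,\\ \lceil n/2\rceil&\text{for }G=\mathrm{Sp}_n,\ \mathrm{SO}_n,\\ 2&\text{for }G=\Gtwo.\end{cases}
\]

\begin{lemma}\label{preserve}
Let $L/F$ have group $G(C)$. Let $F^*/F$ be Liouvillian or accessory of order at most $m_G$. Then $LF^*/F^*$ has group $G(C)$.
\end{lemma}

\begin{proof}
It suffices to treat one step. The group of $LF^*/F^*$ is that of $L/(L\cap F^*)$, so we need $L\cap F^*=F$. For an algebraic step this holds because $G$ is connected.

Otherwise $F^*/F$ is a Picard-Vessiot extension whose group $H$ is abelian or contained in $\mathrm{GL}_{m_G}$. Then $L\cap F^*$ is a Picard-Vessiot extension of $F$ whose group is a quotient of both $G$ and $H$. If this quotient is not trivial, then $\g$ is a quotient of $\mathrm{Lie}(H)$. By Levi's theorem $\g$ then embeds into $\mathrm{Lie}(H)$, and so into $\mathfrak{gl}_{m_G}$. But the least dimension of a faithful representation of $\g$ is $n$, except for $\mathrm{SO}_5$ and $\mathrm{SO}_6$, where it is $4$. In all cases it exceeds $m_G$.
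\end{proof}

\section{The reduction for the groups of type $A$, $B$, $C$ and $D$}\label{sec:classical}

By a \emph{module with form} we mean a differential module $(M,\nabla)$ over $F$ with a nondegenerate symmetric or alternating bilinear form $\beta$ such that
\[
\beta(v,w)'=\beta(\nabla v,w)+\beta(v,\nabla w).
\]
We do not assume that $M$ is simple. For $v\in M$ we put $V_i=\langle v,\nabla v,\dots,\nabla^{i-1}v\rangle_F$. As in \cite{BKS} we look for a vector for which $V_i$ is totally isotropic for large $i$. The splitting of $M$ used below is related to the decomposition of operators studied in \cite{BHMW}.

\begin{definition}
The \emph{depth} of a nonzero $v\in M$ is the least $s\geq0$ with $\beta(v,\nabla^sv)\neq0$. It is $\infty$ if there is no such $s$.
\end{definition}

If $v$ has depth at least $s$, repeated differentiation gives
\begin{equation}\label{gram}
\beta(\nabla^iv,\nabla^jv)=\begin{cases}0&\text{if }i+j<s,\\ (-1)^i\beta(v,\nabla^sv)&\text{if }i+j=s.\end{cases}
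\end{equation}
Suppose that the depth $s$ is finite. Taking $(i,j)=(s,0)$ shows that $s$ is even if $\beta$ is symmetric and odd if $\beta$ is alternating. The Gram matrix of $v,\dots,\nabla^sv$ is triangular with respect to the antidiagonal and invertible. Hence $V_{s+1}$ is nondegenerate of dimension $s+1$, and
\[
M=V_{s+1}\oplus W,\qquad W=V_{s+1}^\perp .
\]
Let $\nabla_W$ be $\nabla$ followed by the projection onto $W$. Then $(W,\nabla_W)$ is again a module with form.

\begin{lemma}\label{lift}
Let $v\in M$ have finite depth $s$. If a nonzero $u\in W$ has depth greater than $s$ in $(W,\nabla_W)$, then it has depth greater than $s$ in $M$.
\end{lemma}

\begin{proof}
For $w\in W$ and $i<s$ we have $\beta(\nabla w,\nabla^iv)=-\beta(w,\nabla^{i+1}v)=0$. Hence $\nabla w-\nabla_Ww$ lies in $V_{s+1}\cap V_s^\perp$, which is the line $Fv$. By induction on $i$ we get $\nabla^iu-\nabla_W^iu\in V_i$. For $i\leq s$ the space $V_i$ is orthogonal to $u$, and so $\beta(u,\nabla^iu)=\beta(u,\nabla_W^iu)=0$.
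\end{proof}

\begin{proposition}\label{deep}
Let $M$ be a module with form of dimension $n\geq1$ over $F$. There is an accessory extension $F^*/F$ of order at most $\lceil n/2\rceil$ such that $F^*\otimes_FM$ contains a nonzero vector of depth at least $n-2$.
\end{proposition}

\begin{proof}
We use induction on $n$. Start with any nonzero vector. It suffices to show that a vector $v$ of depth $s\leq n-3$ can be replaced by one of greater depth, after an accessory extension of order at most $\lceil n/2\rceil$. The module $W$ attached to $v$ has dimension $m=n-s-1$, and $2\leq m<n$.

Suppose that $m\geq s+3$. By induction, after an accessory extension of order at most $\lceil m/2\rceil$, the module $W$ contains a nonzero vector $u$ of depth at least $m-2>s$.

Suppose that $m\leq s+2$. Then $2m\leq n+1$, that is $m\leq\lceil n/2\rceil$. We pass to the Picard-Vessiot extension of $(W,\nabla_W)$. The solutions of $\nabla_Wu=0$ now form a $C$-vector space of dimension $m\geq2$, on which $\beta$ takes values in $C$. It contains an isotropic vector $u\neq0$, and $u$ has depth $\infty$ in $W$.

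In both cases $u$ has depth greater than $s$ in $M$ by Lemma~\ref{lift}.
\end{proof}

\begin{example}
Let $\beta$ be alternating and $n=6$. If $v$ has depth $1$, then $W$ has dimension $4$. We need a vector of depth at least $3$ in $W$. A vector of depth $1$ in $W$ has a complement of dimension $2$, and solving this second order equation produces the required vector. If its depth in $M$ is exactly $3$, its complement in $M$ has dimension $2$, and one more second order equation gives depth at least $5$. So two equations of order two suffice for $\mathrm{Sp}_6$.
\end{example}

\begin{proposition}\label{classical}
Let $G\neq\Gtwo$ and let $L/F$ be a Picard-Vessiot extension with group $G(C)$. There is an algebraically closed accessory extension $F^*$ of order at most $m_G$ such that $LF^*/F^*$ is full $G$-primitive with a defining matrix $A_G(\boldsymbol f)$.
\end{proposition}

\begin{proof}
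We replace $F$ by $\overline F$, take $A$ as in Lemma~\ref{basic} and put $M=(F^n,\partial-A)$.

For $G=\mathrm{SL}_n$ every nonzero $v$ is cyclic, as $M$ is simple. An element of $G(F)$ moves the flag $(V_i)$ to the flag fixed by $B^-$. The corresponding gauge transform of $A$ lies in $\mathfrak o(F)$, since $\nabla V_i\subset V_{i+1}$, and Lemma~\ref{basic}(c) applies.

In the other cases $M$ is a module with form. We apply Proposition~\ref{deep} and pass to the algebraic closure. By Lemma~\ref{preserve} the group is still $G(C)$, so we may assume that $M$ itself contains a vector $v$ of depth $s\geq n-2$. The depth is finite, since otherwise $v$ would generate a totally isotropic submodule of the simple module $M$. By parity, $s=n-1$ for $\mathrm{Sp}_{2l}$ and $\mathrm{SO}_{2l+1}$, and $s=n-2$ for $\mathrm{SO}_{2l}$. Put $r=l$ in the first two cases and $r=l-1$ in the third. By \eqref{gram}, $V_1\subset\dots\subset V_r$ is a flag of totally isotropic subspaces with $\dim V_i=i$.

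The group $B^-$ is the stabilizer of a flag $U_1\subset\dots\subset U_r$ of the same type. By Witt's theorem there is $g\in G(F)$ with $gV_i=U_i$. The gauge transform $\tilde A$ of $A$ by $g$ satisfies $\tilde AU_i\subset U_{i+1}$ for $i<r$.

In the usual coordinates the positive roots are $\varepsilon_i\pm\varepsilon_j$ with $i<j$, together with $\varepsilon_i$ in type $B$ and $2\varepsilon_i$ in type $C$. We call $i$ the first index of such a root. The space $U_i$ is spanned by vectors $e_1,\dots,e_i$ of weights $-\varepsilon_1,\dots,-\varepsilon_i$. If $\alpha$ has first index $i<r$, then $X_\alpha e_i$ is a nonzero vector of weight $\alpha-\varepsilon_i$. It lies in $U_{i+1}$ only for $\alpha=\varepsilon_i-\varepsilon_{i+1}$. The positive roots with first index at least $r$ are simple. Hence $\tilde A\in\mathfrak o(F)$, and Lemma~\ref{basic}(c) finishes the proof.
\end{proof}

\section{The reduction for the group $\Gtwo$}\label{sec:G2}

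Let $G=\Gtwo$, with $\bar\alpha_1$ short. We write $(i,j)$ for the root $i\bar\alpha_1+j\bar\alpha_2$, and $X_{i,j}$ for its basis vector. The positive roots are
\[
(1,0),\quad(0,1),\quad(1,1),\quad(2,1),\quad(3,1),\quad(3,2).
\]
We grade $\g=\bigoplus_{i=-3}^3\g_i$ by the first coordinate. Let $S_1,S_2\cong\mathrm{SL}_2$ be the subgroups belonging to $\bar\alpha_1,\bar\alpha_2$, and let $\mathfrak s_2$ be the Lie algebra of $S_2$. The group $S_2$ acts on each of $\g_{\pm1}$ and $\g_{\pm3}$ by its standard representation, and trivially on $\g_{\pm2}$. We define
\[
B_G(t_1,t_2,t_3)=X_{2,1}+X_{-3,-2}+t_1X_{0,1}+t_2X_{0,-1}+t_3X_{-2,-1}.
\]

\begin{proposition}\label{three}
Let $F$ be algebraically closed and let $L/F$ have group $G(C)$. Then the matrix $A$ of Lemma~\ref{basic} is gauge equivalent to $B_G(\boldsymbol f)$ for some $\boldsymbol f\in F^3$.
\end{proposition}

\begin{proof}
We write $a_{i,j}$ for the coefficient of $X_{i,j}$ in the current gauge transform of $A$. On the components outside its own Lie algebra, $S_1(F)$ or $S_2(F)$ acts just by the adjoint action.

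Using $S_2(F)$ on $\g_3$ we achieve $a_{3,2}=0$. This is preserved by $S_1(F)$. The span of $X_{0,1},\dots,X_{3,1}$ is the $S_1$-module of binary cubics in two variables $p,q$, where $X_{i,1}$ is a multiple of $p^iq^{3-i}$. Let $c$ be the cubic given by the component of $A$ in this span. Then $a_{3,1}=0$ means that $c$ vanishes at $(1:0)$, and in that case $a_{2,1}\neq0$ means that this zero is simple. As $F$ is algebraically closed, we can achieve $a_{3,1}=0$.

Suppose that $a_{2,1}=0$ as well. Then $A\in\g_{\leq1}(F)$, and the component in $\g_1$ is nonzero by Lemma~\ref{basic}(b). With $S_2(F)$ we achieve $a_{1,1}\neq0$ while staying in $\g_{\leq1}(F)$. Now $(1:0)$ is a zero of $c$ of multiplicity exactly two, so $c$ has a simple zero. We move that zero to $(1:0)$ by $S_1(F)$. Thus we can always arrange $a_{3,2}=a_{3,1}=0$ and $a_{2,1}\neq0$. After a transformation by the maximal torus,
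\[
A\in e+\g_{\leq1}(F),\qquad e=X_{2,1}.
\]

The next step is a Drinfeld-Sokolov reduction \cite{DS}. For $j>0$ and $x\in\g_{-j}(F)$, the transformation by $\exp(x)$ adds $[x,e]$ in degree $2-j$ and otherwise changes only lower degrees. We have
\[
[\g_{-1},e]=\g_1,\qquad [\g_{-2},e]\oplus\mathfrak s_2=\g_0,\qquad[\g_{-3},e]=\g_{-1}.
\]
Taking $j=1,2,3$ in turn we arrive at
\[
A=e+A_0+f_3X_{-2,-1}+w,\qquad A_0\in\mathfrak s_2(F),\quad w\in\g_{-3}(F).
\]
If $w=0$, then $A$ lies in the Lie algebra of a subgroup of type $A_1\times A_1$, which is excluded. So $S_2(F)$ moves $w$ to $X_{-3,-2}$. The coefficient $f_1$ of $X_{0,1}$ in $A_0$ is then nonzero. Otherwise $A$ would lie in the parabolic subalgebra on which $\mathrm{ad}(H_2)$ has nonpositive eigenvalues. Finally $u_{(0,-1)}(x)$ fixes $X_{-3,-2}$ and changes the coefficient of $H_2$ by $-xf_1$. A suitable $x$ removes this coefficient.
\end{proof}

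\begin{proposition}\label{riccati}
In the situation of Proposition~\ref{three} there is a solution $x$ of the Riccati equation
\[
x'=f_2x^2-f_1
\]
in an accessory extension of order at most two. For $F^*=\overline{F(x)}$ the extension $LF^*/F^*$ is full $G$-primitive with a defining matrix $A_G(\tilde{\boldsymbol f})$.
\end{proposition}

\begin{proof}
Let $(v_1,v_2)$ with $v_2\neq0$ be a solution of $v_1'=f_1v_2$, $v_2'=f_2v_1$ in a Picard-Vessiot extension of this system. Then $x=-v_1/v_2$ solves the Riccati equation. By Lemma~\ref{preserve} the group stays $G(C)$ over the algebraic closure of that extension, and hence also over its subfield $F^*$.

Transform $B_G(\boldsymbol f)$ by $u_{(0,1)}(x)$. The new coefficient of $X_{0,1}$ is $x'+f_1-f_2x^2=0$. Apart from a Cartan component, the new matrix involves only the roots
\[
(2,1),\quad(-3,-1),\quad(-2,-1),\quad(-3,-2),\quad(0,-1).
\]
The roots $a=(2,1)$ and $b=(-3,-1)$ form a basis of the root system. The other three roots in the list are $-a$, $-3a-b$ and $-3a-2b$, so they are negative for this basis. A representative of a suitable Weyl group element therefore moves the matrix into $\mathfrak o(F^*)$, and Lemma~\ref{basic}(c) applies.
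\end{proof}

\section{A lower bound for the number of parameters}\label{sec:lower}

In this section $G=\Gtwo$. Let $y=(y_1,\dots,y_7)$ be a row of differential indeterminates and let $G$ act on $E=C\langle y\rangle$ by $y\mapsto yg$. The Wronskian matrix with rows $y,y',\dots,y^{(6)}$ shows that $E/E^G$ is a Picard-Vessiot extension with group $G(C)$. We shall prove that it cannot be defined by two parameters.

We first encode a hypothetical equation with two parameters by a polynomial. Next we degenerate this polynomial until it is invariant under changes of the independent variable. Then we show that $\g$ would act on a space of dimension three. The last step adapts the argument of D.~Hilbert \cite{Hilbert} and \'E.~Cartan \cite{Cartan} on underdetermined equations which can be solved by arbitrary functions. Compare \cite{MR}, and \cite{ABMP} for the use of the module of differentials. The auxiliary differential fields $k\supset C$ below may have arbitrary constants.

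\begin{definition}
Let $k$ be a differential field.
\begin{enumerate}[label=(\alph*)]
\item A nonzero row $z=(z_1,\dots,z_7)$ with entries in a differential extension of $k$ is \emph{thin over $k$} if the ratios of its entries generate a field of differential transcendence degree at most two over $k$.
\item Let $\xi$ be a column of seven ordinary indeterminates, on which $G$ acts by $\xi\mapsto g^{-1}\xi$. A nonzero $G$-invariant $\Phi\in k\{y\}[\xi]$ is \emph{admissible over $k$} if it is a nonempty product of linear forms $z\xi$, where each $z$ has entries in $\overline{k\langle y\rangle}$ and is thin over $k$.
\end{enumerate}
\end{definition}

Admissibility is preserved when $k$ is enlarged. We shall use the following observation repeatedly.

\begin{lemma}\label{reduce}
Let $\mathcal K\supset k$ be differential fields. Suppose that $\mathcal K$ has a valuation, trivial on $C$, whose ring and maximal ideal are stable under the derivation. Let $z$ be an integral row which is thin over $k$ and has nonzero reduction $\bar z$. Then $\bar z$ is thin over the residue field of $k$.
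\end{lemma}

\begin{proof}
Divide $z$ by an entry which is a unit. Any three entries then satisfy a nonzero differential polynomial over $k$. Scale this polynomial so that its coefficients are integral and one of them is a unit, and reduce.
\end{proof}

\begin{lemma}\label{encode}
Let $F/E^G$ be Liouvillian. Suppose that $EF/F$ is a Picard-Vessiot extension for a square matrix $B$ whose entries generate a field $C\langle B\rangle$ of differential transcendence degree at most two over $C$. Then there is an admissible polynomial over $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{preserve} the group of $EF/F$ is $G(C)$. It acts on a fundamental matrix $Z$ for $B$ by $g(Z)=Z\rho(g)$, where $\rho$ is a faithful representation. Since $G$ is semisimple, its natural representation occurs in some tensor power $\rho^{\otimes j}$. So there is a constant matrix $Q\neq0$ with $\rho^{\otimes j}(g)Q=Qg$. A nonzero row $z$ of $Z^{\otimes j}Q$ satisfies $g(z)=zg$. It is thin over $C$, because $Z$ is differentially algebraic over $C\langle B\rangle$. Its product with the inverse of the Wronskian matrix is invariant, and so
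\begin{equation}\label{zform}
z=\sum_{j=0}^6f_jy^{(j)},\qquad f_j\in F.
\end{equation}

We show that the $f_j$ can be taken in $F_0=\overline{E^G}$. After enlarging $F$ we have a chain $F_0\subset\dots\subset F_r=F$ with $F_{i+1}=\overline{F_i(t)}$, where $t$ is transcendental over $F_i$ and $t'\in F_i$ or $t'/t\in F_i$. By Lemma~\ref{preserve} the element $t$ is also transcendental over $EF_i$. Embed $EF_{i+1}$ into the field of Puiseux series in $1/t$ over $\overline{EF_i}$. The elements of $F_{i+1}$ become series with coefficients in $F_i$. Termwise differentiation does not decrease the valuation, so Lemma~\ref{reduce} applies. If $z$ as in \eqref{zform} has coefficients in $F_{i+1}$, we scale them so that their least valuation is zero. The reduction of $z$ is then a nonzero thin row of the form \eqref{zform} with coefficients in $F_i$. By descending induction we reach $F_0$.

Now let $F'/E^G$ be a finite Galois extension containing the $f_j$. Its automorphisms $\tau$ extend to differential automorphisms of $EF'=E\otimes_{E^G}F'$ over $E$, so every $\tau(z)$ is thin. The product $\prod_\tau\tau(z)\xi$ lies in $E[\xi]$ and is $G$-invariant. The least common denominator of its coefficients in $C\{y\}$ is invariant, because $G$ has no nontrivial characters. Multiplying by it we obtain an admissible polynomial.
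\end{proof}

We give $y_i^{(j)}$ the \emph{weight} $j$. A polynomial is isobaric if all its terms have the same weight.

\begin{lemma}\label{invariant}
Suppose that there is an admissible polynomial over $C$. Then there are an algebraically closed field $k\supset C$ with zero derivation, an admissible $\Phi$ over $k$ and an integer $w\geq0$ such that
\begin{equation}\label{cov}
\Phi(y,\partial y,\partial^2y,\dots;\xi)=s^w\,\Phi(y,Dy,D^2y,\dots;\xi),\qquad D=s^{-1}\partial,
\end{equation}
for a further differential indeterminate $s$.
\end{lemma}

\begin{proof}
We begin with a limit argument. Let $(k,\partial)$ be a differential field and let $e\in\{0,1\}$. Equip $k(\epsilon)$ with the derivation $D$ given by $D\epsilon=0$ and $D|_k=\epsilon^e\partial$. Let $\Psi$ be admissible over $(k(\epsilon),D)$, with coefficients in $k[\epsilon]$ and with nonzero reduction $\bar\Psi$ modulo $\epsilon$. We claim:

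\smallskip
$(*)$ \emph{$\bar\Psi$ is admissible over $k$, where $k$ carries the derivation $\partial$ if $e=0$ and the zero derivation if $e=1$.}
\smallskip

Let $\kappa$ be an algebraic closure of $k(y,Dy,D^2y,\dots)$. It has a derivation $D_0$ which kills $k$ and sends $D^jy$ to $D^{j+1}y$. It also has a derivation $D_1$ which extends $\partial$ and kills all $D^jy$. Letting both act on coefficients, we extend $D=D_0+\epsilon^eD_1$ to the algebraically closed field of Puiseux series in $\epsilon$ over $\kappa$. The valuation ring and its maximal ideal are stable. By Gauss's lemma the linear factors of $\Psi$ can be scaled so that they reduce to the linear factors of $\bar\Psi$. Now $(*)$ follows from Lemma~\ref{reduce}.

Let $\Phi$ be admissible over $(k,\partial)$, and let $w$ be the highest weight of its terms. On $k(\epsilon)\langle y\rangle$, with $\epsilon$ constant, put $D=\epsilon\partial$. Thinness over $k(\epsilon)$ means the same for $D$ as for $\partial$. We have $\partial^jy=\epsilon^{-j}D^jy$. Applying $(*)$ with $e=1$ to $\epsilon^w\Phi$ we obtain:

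\smallskip
$(**)$ \emph{The part of highest weight of an admissible polynomial over $k$ is admissible over the field $k$ with the zero derivation.}
\smallskip

So there are isobaric admissible polynomials over fields with zero derivation. Among all of them, and all such fields, choose $\Phi$ and $k$ with least weight $w$. We may assume that $k$ is algebraically closed.

Adjoin $s$ and put $D=s^{-1}\partial$ and $\mu=Ds/s$. Then $y$ and $\mu$ are differential indeterminates over $k$ with respect to $D$, and for $j\geq1$
\[
\partial^jy=s^j\,(D+(j-1)\mu)\cdots(D+\mu)\,Dy .
\]
Hence $\Phi=s^w\Psi$, where $\Psi$ is a polynomial over $k$ in the $D^j\mu$, the $D^jy$ and $\xi$. It is isobaric of weight $w$ if $D^j\mu$ is given the weight $j+1$. For $\mu=0$ it becomes $\Phi(y,Dy,\dots;\xi)$.

Let $k_1=k(\mu,D\mu,\dots)$. The linear factors of $\Psi$ are thin over $k\langle s\rangle$ with respect to $\partial$, and therefore with respect to $D$. Since $s$ is differentially algebraic over $k_1$, they are thin over $(k_1,D)$. Thus $\Psi$ is admissible over $k_1$.

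The substitution $\mu\mapsto\mu/\epsilon$ defines a differential embedding $k_1\to k_1(\epsilon)$. By $(*)$ with $e=0$, the part $\Psi_J$ of $\Psi$ of highest degree $J$ in $\mu,D\mu,\dots$ is admissible over $k_1$. If $J>0$, then all terms of $\Psi_J$ have weight less than $w$ in $y$. By $(**)$ this contradicts the choice of $w$. So $\Psi$ does not involve $\mu$, which is \eqref{cov}.
\end{proof}

We recall that a proper subalgebra of the split Lie algebra of type $\Gtwo$, over any field of characteristic zero, has codimension at least five. Indeed, over an algebraically closed field the maximal subalgebras have dimensions $9$, $8$, $6$ and $3$, see \cite{Dynkin}.

\begin{lemma}\label{none}
There is no admissible polynomial $\Phi$ as in Lemma~\ref{invariant}.
\end{lemma}

\begin{proof}
Suppose that there is one. We proceed in four steps.

\smallskip
\emph{Step 1: a field $K$ on which $\g$ acts.} We may substitute $s=y_1'$ in the identity \eqref{cov}. From now on $D=\partial/y_1'$. Put
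\[
\cF_N=k\big(y_1,\ D^jy_i\mid 2\leq i\leq7,\ 0\leq j\leq N\big),\qquad\cF=\bigcup_N\cF_N .
\]
The listed generators of $\cF$ together with $y_1',y_1'',\dots$ are algebraically independent over $k$. By \eqref{cov} the polynomial $\Psi=\Phi/(y_1')^w$ lies in $\cF[\xi]$. So it has a factor $z\xi$ such that $z\in\overline{\cF}{}^{\,7}$ is thin and one entry of $z$ is $1$.

Each $X\in\g$ acts on $k\langle y\rangle$ as the $k$-linear derivation which commutes with $\partial$ and sends $y$ to $yX$. Since $[X,D]=-D(X(y_1))\,D$, it maps each $\cF_N$ into itself, and it extends to $\overline{\cF}$. Let it act on $\xi$ by $\xi\mapsto-X\xi$. It then kills $\Phi$, so it maps $\Psi$ into $\cF\Psi$. Therefore it maps the prime factor $z\xi$ to a multiple of itself, that is
\[
X(z)-zX\in\overline{\cF}z .
\]
It follows that $k(z)$ is stable under $\g$. Moreover, an element of $\overline{\cF}\otimes\g$ kills $k(z)$ only if it stabilizes the line through $z$. This stabilizer is a proper subalgebra. Hence $\g$ acts nontrivially on $k(z)$, and $k(z)$ has transcendence degree at least five over $k$.

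Choose an entry $u\notin k$ of $z$. Then $Du\neq0$, and we put
\[
\delta=D/Du=\partial/u',\qquad K=k(\delta^jz_i\mid 1\leq i\leq 7,\ j\geq0)\subset\overline{\cF}.
\]
As $[X,\delta]=-\delta(X(u))\,\delta$, the field $K$ is stable under $\g$.

We claim that $(K,\delta)$ has differential transcendence degree at most one over $k(u)$. The derivative $u^{(j)}$ is $(Du)\,y_1^{(j)}$ plus a polynomial over $\overline{\cF}$ in $y_1',\dots,y_1^{(j-1)}$. So $u',u'',\dots$ are algebraically independent over $K$. Suppose that two entries $z_a,z_b$ were independent over $k(u)$ with respect to $\delta$. Then for every $N$ the $3(N+1)$ elements $u^{(j)},\delta^jz_a,\delta^jz_b$ with $j\leq N$ would be algebraically independent over $k$. They are rational functions of the $\partial$-derivatives of $u,z_a,z_b$ of order at most $N$. Thus $u,z_a,z_b$ would be independent with respect to $\partial$, although $z$ is thin.

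\smallskip
\emph{Step 2: an invariant line of differential forms.} Let $\cC$ be the space of those $\omega\in\Omega_{K/k}$ with $\omega(\delta)=0$, so that $\Omega_{K/k}=K\,du\oplus\cC$. The Lie derivative along $\delta$ makes $\cC$ a module over the ring of differential operators $K[\delta]$. It is isomorphic to $\Omega_{K/k(u)}$. So by Step~1 it is nonzero, finitely generated and of rank at most one.

In characteristic zero $\overline{\cF}\otimes_K\Omega_{K/k}$ embeds into $\Omega_{\overline{\cF}/k}$. The latter has a basis consisting of $dy_1$ and the forms
\[
\theta_{ij}=d(D^jy_i)-(D^{j+1}y_i)\,dy_1\qquad(2\leq i\leq7,\ j\geq0),
\]
and $d\theta_{ij}=dy_1\wedge\theta_{i,j+1}$. The $\theta_{ij}$ span the forms which vanish on $D$. The \emph{order} of such a form is the largest $j$ that occurs in it. On these forms the Lie derivative along $\delta$ is $(Du)^{-1}$ times the one along $D$, and the latter sends $\theta_{ij}$ to $\theta_{i,j+1}$. Hence $\delta$ raises the order of every nonzero element of $\cC$ by exactly one.

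In particular $\cC$ is torsion free. Since $K[\delta]$ is left and right Euclidean, $\cC$ is free of rank one. Let $\omega$ be a generator, let $N$ be its order, and put $\omega_j=\delta^j\omega$. Then $du,\omega_0,\omega_1,\dots$ is a basis of $\Omega_{K/k}$, and $\omega_j$ has order $N+j$.

The forms of order at most $N$ are exactly those in the span of $d\cF_N$ which vanish on $D$. So the Lie derivative $\mathcal L_X$ along $X\in\g$ preserves them. It also preserves $\cC$, and we conclude that
\begin{equation}\label{line}
\mathcal L_X\omega\in K\omega\qquad\text{for all }X\in\g .
\end{equation}

\smallskip
\emph{Step 3: the form $\omega$ has class three.} The contraction of $d\omega$ with $\delta$ is $\omega_1$. Hence
\[
d\omega=du\wedge\omega_1+\sum_{0\leq i<j}c_{ij}\,\omega_i\wedge\omega_j,\qquad c_{ij}\in K .
\]
Let $I$ be the ideal of the exterior algebra over $\overline{\cF}$ generated by the $\theta_{ij}$ with $j\leq N$. It contains $\omega_0$. Write $\omega=\sum a_{ij}\theta_{ij}$ and put $\zeta=\sum_ia_{iN}\theta_{i,N+1}$. Modulo $I$ we have
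\[
d\omega\equiv dy_1\wedge\zeta,\qquad\omega_1\equiv(Du)^{-1}\zeta ,
\]
and so $d\omega\wedge\omega_1\in I$. The forms $\omega_1,\omega_2,\dots$ have distinct orders greater than $N$, so they are linearly independent modulo $I$. It follows that $c_{ij}=0$ for $i\geq2$. Thus
\[
d\omega=\vartheta\wedge\omega_1+\omega\wedge\lambda,\qquad\vartheta=du-\sum_{j\geq2}c_{1j}\omega_j,
\]
for some $\lambda\in\Omega_{K/k}$. Therefore $\Theta=\omega\wedge d\omega=\omega\wedge\vartheta\wedge\omega_1$ is a nonzero decomposable $3$-form, and $d\Theta=-2\lambda\wedge\Theta$.

\smallskip
\emph{Step 4: a subalgebra of small codimension.} Let $\cN$ be the space of $k$-derivations of $K$ whose contraction with $\Theta$ is zero. It is the common kernel of $\omega$, $\vartheta$ and $\omega_1$. The formula for $d\Theta$ gives $[\cN,\cN]\subset\cN$. By \eqref{line} we have $\mathcal L_X\Theta\in K\Theta$ for $X\in\g$, and so $[\g,\cN]\subset\cN$.

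Let $\mathfrak s\subset K\otimes\g$ be the subspace of elements which act on $K$ as derivations in $\cN$. It has codimension at most three. Take a basis $(X_i)$ of $\g$ and elements $P=\sum p_iX_i$ and $Q=\sum q_jX_j$ of $\mathfrak s$. As derivations of $K$ we have
\[
\sum_{i,j}p_iq_j[X_i,X_j]=\sum_ip_i[X_i,Q]+\sum_jq_j[P,X_j]-[P,Q],
\]
and the right hand side lies in $\cN$. So $\mathfrak s$ is a subalgebra of the $K$-Lie algebra $K\otimes\g$. Its codimension is less than five, and therefore $\mathfrak s=K\otimes\g$.

Hence $\omega(X)=\vartheta(X)=0$ for every $X\in\g$. Since $[\delta,X]\in K\delta$, we have $\omega_{j+1}(X)=\delta(\omega_j(X))$. So all $\omega_j(X)$ vanish, and then $du(X)=0$ as well. Thus $\g$ acts trivially on $K$, which contradicts Step~1.
\end{proof}

Lemmas~\ref{encode}, \ref{invariant} and \ref{none} together prove the following.

\begin{proposition}\label{lower}
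Let $F/E^G$ be Liouvillian and let $B$ be a square matrix over $F$, of any size, such that $EF/F$ is a Picard-Vessiot extension for $B$. Then $C\langle B\rangle$ has differential transcendence degree at least three over $C$.
\end{proposition}

\section{The generic properties of the general extension field}\label{sec:generic}

We return to an arbitrary group $G$ from Section~\ref{sec:groups}.

\begin{theorem}\label{main1}
Let $F$ be any differential field with constants $C$ and let $L/F$ be any Picard-Vessiot extension with differential Galois group $G(C)$. There is an algebraically closed accessory extension $F^*/F$ of order at most $m_G$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The differential Galois group of $LF^*/F^*$ is $G(C)$.
\item The extension $LF^*/F^*$ is a Picard-Vessiot extension for $A_G(\boldsymbol f)$ with $\boldsymbol f\in(F^*)^l$.
\item There is a specialization $\sigma:\mathcal R\to LF^*$ of the general extension field with $\sigma(\boldsymbol h)\in(F^*)^l$ and $LF^*=F^*(\sigma(\mathcal Y))$.
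\end{enumerate}
For $G=\Gtwo$ these properties already hold over the algebraic closure of $\overline F(x)$, where $x$ solves one Riccati equation over $\overline F$.
\end{theorem}

\begin{proof}
For $G\neq\Gtwo$ statements (a) and (b) are Proposition~\ref{classical}. For $G=\Gtwo$ we apply Proposition~\ref{riccati} to $L\overline F/\overline F$. It gives (a) and (b) over the algebraic closure of $\overline F(x)$. By Lemma~\ref{preserve} they persist over the algebraic closure of the accessory extension containing $x$. In all cases (c) follows from Theorem~\ref{seiss}(b).
\end{proof}

\begin{corollary}
Every Picard-Vessiot extension with group $G(C)$ is contained in a finite tower whose steps are algebraic or are Picard-Vessiot extensions for equations with at most $l$ parameters. These equations can be taken to be $\partial(\boldsymbol y)=A_G(\boldsymbol f)\boldsymbol y$ and scalar equations
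\[
y^{(m)}=f_1y+f_2y'+\dots+f_{m-1}y^{(m-2)},\qquad m\leq l+1 .
\]
\end{corollary}

\begin{proof}
The accessory modules used above have dimension $m\leq m_G\leq l+1$, and each carries a nondegenerate compatible form. We may pass to the algebraic closure before each step. Then the top exterior power of such a module has a horizontal generator. The base field is not constant, since it has an extension with group $G(C)$. So the module has a cyclic vector $v$ by \cite{Katz}. After multiplying $v$ by a suitable $m$-th root, $v\wedge\nabla v\wedge\dots\wedge\nabla^{m-1}v$ is horizontal. This gives a scalar equation of the stated shape.
\end{proof}

For the last theorem let $G=\Gtwo$ and let $\boldsymbol t=(t_1,t_2,t_3)$ be differential indeterminates. Let $\mathcal S=C\{\boldsymbol t\}\otimes C[G]$, with the derivation $\overline X{}'=B_G(\boldsymbol t)\overline X$ on the matrix $\overline X$ of coordinate functions.

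\begin{theorem}\label{main2}
The least number of parameters of a generic equation for $G=\Gtwo$ over algebraically closed differential fields is three. More precisely:
\begin{enumerate}[label=(\alph*)]
\item The field of fractions of $\mathcal S$ is a Picard-Vessiot extension of $C\langle\boldsymbol t\rangle$ for $B_G(\boldsymbol t)$ with group $G(C)$. Every specialization $B_G(\boldsymbol f)$ has as its Galois group a subgroup of $G(C)$.
\item For every Picard-Vessiot extension $L$ with group $G(C)$ of an algebraically closed field $F$ there is a specialization $\sigma:\mathcal S\to L$ with $\sigma(\boldsymbol t)\in F^3$ and $L=F(\sigma(\overline X))$.
\item There is a Picard-Vessiot extension with group $G(C)$ of an algebraically closed field which cannot be defined by a matrix whose entries generate a field of differential transcendence degree at most two over $C$. This remains so after any Liouvillian extension of the base field.
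\end{enumerate}
In particular, for $\Gtwo$ neither the order two nor the transcendence degree one of the base extension in Theorem~\ref{main1} can be lowered, even if $A_G(\boldsymbol t)$ is replaced by any other equation with two parameters.
\end{theorem}

\begin{proof}
By Proposition~\ref{three} we have $L=F(Y)$ with $Y\in G(L)$ and $\ld(Y)=B_G(\boldsymbol f)$. Sending $\boldsymbol t$ to $\boldsymbol f$ and $\overline X$ to $Y$ proves (b). Statement (c) is Proposition~\ref{lower} for the extension $L=EF$ of $F=\overline{E^G}$.

Apply (b) to this particular extension. By (c) the elements $\boldsymbol f$ are differentially algebraically independent over $C$, and $Y$ is a generic point of $G$ over $F$. Hence $\sigma$ is injective. The field of fractions of $\mathcal S$ therefore has constants $C$, so it is a Picard-Vessiot extension of $C\langle\boldsymbol t\rangle$. Its group is contained in $G(C)$ and has dimension $\dim G$, so it is $G(C)$. The assertion on specializations in (a) follows from \cite[Proposition 1.31]{PS}.

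The final statement follows from (c), because algebraic extensions and accessory extensions of order at most one are Liouvillian.
\end{proof}

\begin{remark}
We have proved optimality only for $\Gtwo$. For the symplectic and orthogonal groups the order $\lceil n/2\rceil$ is an upper bound. It is not always attained, as the isogeny $\mathrm{SL}_4\to\mathrm{SO}_6$ shows. For large rank we do not know whether accessory equations of bounded order suffice. Nor do we know the least number of parameters when only algebraic extensions of the base field are allowed. The groups of type $F_4$, $E_6$, $E_7$ and $E_8$ are not treated here.
\end{remark}

\end{document}
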